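\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\dhaus}{\operatorname{Haus}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\title{Optimal rates for robust geometric inference\\ under an unknown noise distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance to a measure makes geometric inference robust to noise, but it has a mass parameter whose correct value depends on the noise. This paper determines how accurately a smooth manifold can be recovered from a noisy sample, and shows that this accuracy can be reached with no parameter tuned to the noise. Each point is either perturbed by an isotropic Gaussian vector with its own unobserved scale, or replaced by clutter. The law $G$ of the scale is arbitrary and may depend on the sample size. This covers Gaussian, heavy-tailed and heteroscedastic errors, clutter in any proportion, and all their mixtures. For every $G$, we give an explicit formula for the minimax Hausdorff rate, up to logarithmic factors. We then construct one estimator, computable in polynomial time, which attains this rate for all $G$ simultaneously. It relies on test functions whose heat flow changes sign along a prescribed curved hypersurface, which removes the curvature bias at all noise levels at once.
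\end{abstract}

\section{Introduction and motivation}

Many data sets are point clouds drawn near a low dimensional shape $M\subset\R^D$. Geometric inference aims at recovering this shape and its topology. Most guarantees go through the distance function $d_M=\dist(\cdot,M)$: a uniform approximation of $d_M$ locates $M$ in the Hausdorff metric, and it approximates the persistence diagram of $M$ with the same accuracy \cite{CEH}.

The distance to the sample is ruined by a single outlier. Chazal, Cohen-Steiner and M\'erigot \cite{CCM} therefore introduced the distance to a measure (DTM), whose empirical version averages the distances to the $mn$ nearest of the $n$ observations. Chazal, Massart and Michel \cite{CMM} bounded its fluctuations and examined them in three models: no noise, uniform clutter and Gaussian convolution. They presented their work as a step toward a complete theory of robust geometric inference, and left the choice of $m$ as a difficult open question.

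Two more basic questions lie behind this choice. For a given noise distribution, how well can $d_M$ be estimated? Can the same accuracy be reached when this distribution is unknown? Tuning $m$ cannot settle them for smooth shapes. If $M$ has dimension $d$, any $n$ points leave some point of $M$ at distance at least of order $n^{-1/d}$, so no value of $m$ gives a smaller uniform error. Much faster rates are often possible.

We answer both questions for smooth manifolds in the model
\begin{equation}\label{model}
Y_i=\begin{cases}X_i+\sigma_iZ_i&\text{if }\sigma_i<\infty,\\ U_i&\text{if }\sigma_i=\infty,\end{cases}\qquad i=1,\dots,n.
\end{equation}
Here $X_i$ is drawn on $M$, $Z_i$ is standard Gaussian in $\R^D$, $U_i$ is uniform on $[-2,2]^D$, and $\sigma_i$ has an \emph{arbitrary} law $G$ on $[0,\infty]$. All these variables are independent and only the $Y_i$ are observed. The three models of \cite{CMM} correspond to $G=\delta_0$, $G=p\delta_0+(1-p)\delta_\infty$ and $G=\delta_\sigma$. Laplace, Student, Cauchy and isotropic stable errors are other cases. By Schoenberg's theorem, Gaussian scale mixtures are exactly the rotation invariant laws which extend to every ambient dimension.

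We associate to $G$ an explicit rate $R_G(n)$. Up to logarithmic factors, no estimator does better than $R_G(n)$, even if it knows $G$, and one estimator attains $R_G(n)$ for all $G$. Optimality thus holds for each noise law separately, and not only for the worst law in a class.

Earlier work treats the noise models one at a time. Genovese et al.\ \cite{GPVWb} study $C^2$ manifolds with no noise, with a fixed proportion of clutter, and with Gaussian noise of known fixed variance. The noiseless rates are sharpened and extended to higher smoothness in \cite{KZ,AL19}, and clutter is treated algorithmically in \cite{AL18}. For small Gaussian noise, manifold fitting methods reach errors of order $\sigma^2$ up to logarithms \cite{YSLY,LY}, and minimax optimality is known in a critical noise regime \cite{Ridge}. Bounded noise is considered in \cite{GPVWa,PS,AS}. The first of these papers asks for optimal estimators which are tractable and adapt to the noise level. Unknown noise with independent blocks is treated in \cite{CGL}, with logarithmic rates. Scales are selected from the data in \cite{Divol} for nearly noiseless samples, and in \cite{BDWW} under deterministic sampling conditions. To our knowledge, optimality for each law in a large noise class has so far been studied mainly when $M$ is a single point: see \cite{DLLZ} for unknown variances, and \cite{CV,WG} for estimators which match Le Cam's two-point bound.

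A manifold raises two difficulties which are absent for a point. First, noise of scale $\sigma$ shifts local averages by the curvature times $\sigma^2$, and in \eqref{model} many unknown scales contribute to this bias. We remove it with test functions whose zero set essentially stays in place under the heat flow. Second, precise points may be hidden among noisier ones. They can separate two given manifolds while being useless for finding an unknown one, so two-point arguments do not give the right lower bound. We use instead a manifold which is random at all scales.

Several ingredients come from elsewhere. Scanning thin tubes around polynomial pieces goes back to \cite{ADH,AEL}. Surfaces which are stationary under the heat flow are studied in \cite{MS}. The lower bound adapts local nondeterminism \cite{Berman}, the fractional moment method for pinning models \cite{DGLT} and moment matching for Gaussian mixtures \cite{WY}.

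Section~\ref{sec:main} states the results, Section~\ref{sec:ex} interprets the rate, and Section~\ref{sec:est} defines the estimator. Proofs and background material are in the appendices.

\medskip
{\it Notation.} The closed ball of center $x$ and radius $r$ is $\Ball(x,r)$, and $\dhaus$ is the Hausdorff distance. We write $P$ for the law of $Y_1$, $P_n$ for the empirical measure, and $P\varphi=\int\varphi\,dP$. The letter $C$ denotes a positive constant, which may change from line to line and depends only on the parameters $(d,D,\beta,A)$ defined below. We always assume that $n$ is large enough in terms of these parameters. No constant depends on $G$, so $G$ may vary with $n$.

\section{Main results}\label{sec:main}

Fix integers $1\le d<D$ and a real $\beta\ge2$. Put $\kappa=D-d$ and $k=\lceil\beta\rceil$. The $C^\beta$ norm bounds the derivatives of order less than $k$ and the $(\beta-k+1)$-H\"older constant of those of order $k-1$. Let $\mathcal P$ be the set of laws $\mu$ of $X_1$ whose support $M\subset\Ball(0,1)$ is a compact $d$-dimensional submanifold such that, for all $x\in M$:
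\begin{itemize}
\item[(A1)] in $\Ball(x,1/A)$, the set $M$ coincides with $x+\operatorname{graph}\psi_x$, for a map $\psi_x:T_xM\to T_xM^\perp$ with $\psi_x(0)=0$, $D\psi_x(0)=0$ and $\|\psi_x\|_{C^\beta}\le A$;
\item[(A2)] $A^{-1}r^d\le\mu(\Ball(x,r))\le Ar^d$ for $0<r\le1$.
\end{itemize}
The constant $A$ is taken large enough for $\mathcal P$ to contain the small $C^\beta$ deformations of the uniform law on a $d$-sphere of radius $1/2$. No smoothness is required of the density of $\mu$.

\subsection{The rate associated to a noise distribution}

For $0<s\le1$, let
\[
F(s)=G([0,s]),\qquad \rho(s)=\int_{(s,\infty)}\frac{G(d\sigma)}{\sigma^\kappa\max(1,\sigma)^d}+G(\{\infty\}),\qquad B(s)=F(s)+s^\kappa\rho(s).
\]
Thus $F(s)$ is the proportion of points with noise level at most $s$. Up to constants, $\rho(s)$ is the density near $M$ of the other points, and $B(s)$ is the mass of the $s$-neighborhood of $M$. Note that $F\le B\le1$ and that $B(s)/s^\kappa$ is non increasing.

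A pair $(h,s)$ of positive numbers is \emph{admissible} for $n$ if
\begin{equation}\label{adm}
h^\beta\le s\le h\le1\qquad\text{and}\qquad n\,h^{d+2\beta}F(s)^2\ \ge\ s^2B(s).
\end{equation}
We define
\[
R_G(n)=\inf\{h^\beta:\ (h,s)\text{ is admissible for $n$, for some }s\},
\]
with $R_G(n)=1$ if there is no admissible pair. This is a non increasing function of the real variable $n$. Since \eqref{adm} implies $nh^d\ge1$, we have $R_G(n)\ge n^{-\beta/d}$ for $n\ge1$.

\subsection{Upper bound when the noise is unknown}

Section~\ref{sec:est} defines a $1$-Lipschitz function $\hat d_n$ and a finite set $\hat M_n\subset\Ball(0,1)$. They depend only on the sample and on $(d,\beta,A)$. For fixed $(D,\beta,A)$ they are computed in time polynomial in $n$.

\begin{Theo}\label{th:up}
There is a constant $C$ such that, with $\ell=(\log n)^C$, the following holds. For every law $G$ on $[0,\infty]$ and every $\mu\in\mathcal P$, with probability at least $1-n^{-\beta}$,
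\[
d_M\le\hat d_n\le d_M+\ell\,R_G(n/\ell)\quad\text{on }\R^D,\qquad\text{and}\qquad \dhaus(\hat M_n,M)\le\ell\,R_G(n/\ell).
\]
\end{Theo}

\begin{Remark}
The sublevel sets of $\hat d_n$ are finite unions of balls. By stability \cite{CEH}, their persistence diagram is within bottleneck distance $\ell R_G(n/\ell)$ of that of $d_M$.
\end{Remark}

\begin{Remark}
The proof of $d_M\le\hat d_n$ uses neither (A2) nor the independence of $\sigma_i$ and $X_i$. Hence $\hat d_n$ is an upper confidence bound for $d_M$ even if the noise level depends arbitrarily on the position.
\end{Remark}

\subsection{Lower bound when the noise is known}

\begin{Theo}\label{th:low}
There is a constant $C$ such that, with $\ell=(\log n)^C$, the following holds. For every law $G$ on $[0,\infty]$ and every estimator $\tilde M_n$, which may depend on $G$,
\[
\sup_{\mu\in\mathcal P}\ \mathbb P\left(\dhaus(\tilde M_n,M)\ge\frac{R_G(n\ell)}{\ell}\right)\ge\frac12 .
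\]
The same bound holds for the estimation of $d_M$ in the sup norm.
\end{Theo}

Let $\mathcal R_G(n)=\inf_{\tilde M_n}\sup_{\mu\in\mathcal P}\E\dhaus(\tilde M_n,M)$ be the minimax risk when $G$ is known. The two theorems give an oracle inequality.

\begin{Theo}\label{th:oracle}
There is a constant $C$ such that, with $L=(\log n)^C$, for every law $G$ on $[0,\infty]$,
\[
\sup_{\mu\in\mathcal P}\E\dhaus(\hat M_n,M)\le L\,\mathcal R_G(\lfloor n/L\rfloor).
\]
\end{Theo}

\begin{proof}
Both theorems remain true when $\ell$ is enlarged, so take a common $\ell$ and put $L=\ell^3$. The left side is at most $\ell R_G(n/\ell)+2n^{-\beta}\le3\ell R_G(n/\ell)$. Theorem~\ref{th:low} gives $\mathcal R_G(\lfloor n/L\rfloor)\ge R_G(n/\ell)/(2\ell)$.
\end{proof}

The logarithmic factors appear in the sample size as well as in the error because $R_G$ can jump by a power of $n$, as the next section shows.

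\section{The geometric information carried by the noise distribution}\label{sec:ex}

Condition \eqref{adm} compares a signal with a fluctuation. On a window of width $h$, the manifold is a polynomial piece up to an error $h^\beta$. Consider a tube of thickness $s$ around this piece. Moving the piece by $h^\beta$ carries about $nh^dF(s)\,h^\beta/s$ points from one side of the tube to the other. The counts in the tube fluctuate by $\sqrt{nh^dB(s)}$. The pair is admissible when the first number exceeds the second. The constraint $s\le h$ expresses that noise wider than the window erases its details.

The relevant neighborhoods therefore have two sizes, a width and a thickness, whereas the balls used by the DTM have one. The following examples show how the best pair varies with the noise. All rates are truncated at $1$.

\begin{Prop}\label{prop:ex}
For $0\le\sigma\le1$, let $R^\sigma=n^{-\beta/d}+(\sigma^2/n)^{\beta/(2\beta+d)}+\sigma^\beta$.
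\begin{enumerate}
\item If $G=\delta_\sigma$, then $R_G(n)\asymp R^\sigma$. The same holds up to logarithms for Student noise of scale $\sigma$ with a fixed number of degrees of freedom, and in particular for Cauchy noise.
\item Suppose $F(s)\asymp s^\alpha$ on $(0,1]$ for some $\alpha>0$, and let $\alpha'=2\alpha-\min(\alpha,\kappa)$. Then, up to a logarithmic factor when $\alpha=\kappa$,
\[
R_G(n)\asymp n^{-\beta/(d+\min\{\beta\alpha',\,2\beta+\alpha'-2\})}.
\]
\item Let $G=p\delta_0+(1-p)\delta_\sigma$ with $0<p\le1/2$ and $0<\sigma\le1$. If $d>\beta\kappa$, then
\[
R_G(n)\asymp\min\big\{R^\sigma,\ (np)^{-\beta/d}+(np^2\sigma^\kappa)^{-\beta/(d-\beta\kappa)}\big\}.
\]
If $d\le\beta\kappa$, put $\Theta=p\sigma^\kappa(np)^{\beta\kappa/d}$. Then $R_G(n)\asymp\min\{R^\sigma,(np)^{-\beta/d}\}$ for $\Theta\ge C$, and $R_G(n)\asymp R^\sigma$ for $\Theta\le1/C$. Replacing $\delta_\sigma$ by $\delta_\infty$ gives the same rates as $\sigma=1$.
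\end{enumerate}
\end{Prop}

\begin{proof}
1. We need $s\ge\sigma$, hence $h\ge\sigma$, and the best choice is $s=\max(\sigma,h^\beta)$. For Student noise, $F(\sigma)$ is a positive constant. Moreover \eqref{adm} requires $F(s)\ge1/n$, which forces $s\gtrsim\sigma/\sqrt{\log n}$.

2. For $\alpha\ne\kappa$ we have $B(s)\asymp s^{\min(\alpha,\kappa)}$, and \eqref{adm} reads $nh^{d+2\beta}s^{\alpha'-2}\gtrsim1$. Take $s=h$ if $\alpha'\ge2$, and $s=h^\beta$ otherwise. For $\alpha=\kappa$, $B(s)$ has an extra factor at most of order $\log(e/s)$.

3. The pairs with $s\ge\sigma$ give $R^\sigma$. For $s<\sigma$ the best choice is $s=h^\beta$, and \eqref{adm} reads $nh^dp^2\gtrsim p+h^{\beta\kappa}\sigma^{-\kappa}$.
\end{proof}

For Laplace noise, $\sigma_i^2$ is exponential and $\alpha=2$. The rate is then $n^{-\beta/(2\beta+d+1)}$ for a hypersurface and $n^{-\beta/(2\beta+d)}$ in higher codimension.

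The third example has an abrupt transition. Take a plane curve with $\beta=2$ and $\sigma=n^{-1/5}$. Up to logarithms, exact points are useless as long as there are fewer than $n^{2/5}$ of them, and the minimax error is $n^{-2/5}$. When their number passes this threshold, the error drops to $n^{-4/5}$. For pure clutter the threshold is $np\asymp n^{d/(d+\beta\kappa)}$, which is the exponent found for detection by tube counts in \cite{ADH,AEL}.

\section{A distance function with no mass parameter}\label{sec:est}

Let $N$ be the smallest odd integer larger than $8(\beta+4)\log n$.

\subsection{Wave packets adapted to a curved hypersurface}

In the next lemma a point of $\R^D$ is written $x=(v,z)\in\R^{D-1}\times\R$, and
\[
w(v,t)=t^{-(N+D+1)/2}e^{-|v|^2/2t}.
\]

\begin{Lemma}\label{lem:packet}
There is a constant $C_1\ge5$ such that, with $\lambda=N^{C_1}$, the following holds. Let $q$ be a polynomial on $\R^{D-1}$ of degree less than $k$, with coefficients bounded by $\delta\in(0,1/\lambda]$. There is an explicit function $\Phi_q(x,t)$, defined for $t\ge1$, such that:
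\begin{itemize}
\item[(a)] $\E\Phi_q(x+\sigma Z,1)=\Phi_q(x,1+\sigma^2)$ for all $\sigma\ge0$, and $\int\Phi_q(x,1)\,dx=0$;
\item[(b)] $|\Phi_q(x,t)|\le\sqrt\lambda\;t^{-N/4}e^{-|x|^2/8t}$;
\item[(c)] if $t\le2$, $|v|\le N$ and $\lambda\delta^k\le|z-q(v)|\le1/\lambda$, then $\dfrac{\Phi_q(x,t)}{z-q(v)}\ge\dfrac{w(v,t)}4$.
\end{itemize}
\end{Lemma}

By (b), points with a large noise level contribute almost nothing to the mean of the packet. By (c), the other points near the hypersurface $\{z=q(v)\}$ contribute with the sign of the side where they were before the noise was added, whatever their noise level.

\subsection{Testing polynomial patches}

A \emph{patch} consists of a center $y\in\Ball(0,1)$, an orthogonal matrix $O$, and a polynomial map $p:\R^d\to\R^\kappa$. The monomials of $p$ have degrees in $\{2,\dots,k-1\}$ and coefficients in $[-A,A]$. We take $y$, $O$ and the coefficients in fixed $n^{-\beta}$-nets of size at most $n^C$. The patch defines coordinates $(u,z)\in\R^d\times\R^\kappa$ by $x=y+O(u,z)$.

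Constants $\varepsilon>0$ and $C_2\ge C_0\ge1$ are fixed in Appendix~\ref{app:up}. A \emph{trial} is a patch together with two integer powers of two, $h$ and $s$, such that
\begin{equation}\label{trial}
n^{-1/d}\le h\le\lambda^{-3},\qquad 2\lambda\eta\le s,\qquad \bar s\le h/N^2,\qquad\text{where }\eta=C_0h^\beta,\quad\bar s=\lambda N^2s.
\end{equation}
For $a\in\{0,\dots,k-1\}^d$, let $W_a=\{u:|u-ha|_\infty\le\varepsilon h\}$, and let $\Gamma_a$ be the graph of $p$ over $W_a$. For each $a$, each $j\le\kappa$, each $r\in\{s,\bar s\}$ and each sign, the trial has the test function
\begin{equation}\label{phi}
\varphi^\pm(x)=\pm\sum_{u_0\in r\mathbb Z^d\cap W_a}\Phi_{q}\left(\Big(\frac{u-u_0}r,\ \frac{(z_i-p_i(u_0))_{i\ne j}}r,\ \frac{z_j-p_j(u_0)\pm\eta}r\Big),\,1\right).
\end{equation}
In the term indexed by $u_0$, we take $q(v)=\big(p_j(u_0+r(v_1,\dots,v_d))-p_j(u_0)\big)/r$.

The trial is \emph{accepted} if all its test functions satisfy
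\[
P_n\varphi\ \ge\ t_n(\varphi):=N^2\left(\sqrt{P_n\varphi^2/n}+\lambda/n\right).
\]
The tests at scale $s$ certify that $M$ passes close to the patch. The tests at scale $\bar s$ then bracket its position to within $O(\eta)$.

\subsection{The estimators}

An accepted trial gives an \emph{accepted ball}, of center $y$ and radius $\varrho=C_2h^\beta$. The ball $\Ball(0,1)$ is always accepted. We put
\[
\hat d_n(x)=\min\{|x-y|+\varrho:\ \Ball(y,\varrho)\text{ is accepted}\}.
\]
An accepted ball $\Ball(y,\varrho)$ is \emph{redundant} if some accepted ball $\Ball(y',\varrho')$ has $\varrho'\le\varrho/2$ and $|y-y'|\le3\varrho$. The set $\hat M_n$ consists of the centers of the accepted balls which are not redundant. This pruning is in the spirit of \cite{BDWW}.

There are at most $n^C$ test functions, and each is a sum of at most $n^C$ explicit terms. No pair $(h,s)$ has to be selected in advance: all accepted balls meet $M$ with high probability, so the minimum can be taken over all of them.

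\section{Conclusion}

In model \eqref{model}, the difficulty of recovering a smooth manifold is governed by two functions of the noise, $F$ and $B$, and ignoring them costs only logarithmic factors. For this class of shapes, the choice of a mass parameter can thus be replaced by tests which calibrate themselves on the data.

Several limits remain. The logarithmic factors are not optimized, so the results say nothing precise about Gaussian noise of fixed variance, where the rate is itself logarithmic. The estimator uses $(d,\beta,A)$, and the exponent in its running time grows with $D$ and $\beta$, so it is not a practical algorithm as it stands. The lower bound concerns $M$ and $d_M$, and not the persistence diagram. Anisotropic noise and adversarial outliers are not covered.

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:packet}}

In this proof the constants $C$ do not depend on $C_1$. Let $g_t(x)=t^{-D/2}e^{-|x|^2/2t}$, which solves the heat equation $\partial_tg=\frac12\Delta g$. Call \emph{basic} a function of the form
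\[
\Psi=(N!!)^{-1}x^\alpha\,\partial_v^{\alpha'}\partial_z^{N+b}g_t,\qquad|\alpha|,\ |\alpha'|,\ |b|\le C.
\]
By Cram\'er's inequality \eqref{cramer} and $N!!\ge\sqrt{N!}$, basic functions satisfy
\begin{align}
|\Psi(x,t)|&\le N^Ct^{-N/4}e^{-|x|^2/8t}&&\text{for }t\ge1,\label{b1}\\
|\Psi(x,t)|&\le N^Cw(v,t)&&\text{for }1\le t\le2,\ |v|\le N,\ |z|\le1.\label{b2}
\end{align}
Let $\partial_z^{-1}$ be integration from $-\infty$ to $z$. Differentiation, multiplication by a coordinate and $\partial_z^{-1}$ map a basic function to a combination of boundedly many basic functions with bounded coefficients. For $\partial_z^{-1}$ this follows by integrating by parts, since $N$ exceeds the power of $z$. These operations will be applied a bounded number of times.

For $i\le D-1$, define
\[
V_i=(v_i\partial_z-z\partial_{v_i})\,\partial_z^{-1}=v_i-z\,\partial_{v_i}\partial_z^{-1}.
\]
Infinitesimal rotations and $\partial_z^{-1}$ commute with $\Delta$ and $\partial_t$, so $V_i$ preserves solutions of the heat equation. On the hyperplane $\{z=0\}$ we have $V_i\Psi=v_i\Psi$. Let $Q=q(V_1,\dots,V_{D-1})$, with the factors of each monomial in any fixed order. Then $Q$ preserves solutions, and $Q\Psi=q\Psi$ on $\{z=0\}$.

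Define $\Phi_q=\sum_{j<k}\Psi_j$, where
\[
\Psi_0=\frac{(-1)^{(N+1)/2}}{N!!}\,\partial_z^Ng_t,\qquad\Psi_j=-\sum_{i=1}^j\frac1{i!}\,Q^i\partial_z^i\Psi_{j-i}.
\]
Each $\Psi_j$ solves the heat equation and is a combination of basic functions with coefficients $O(\delta^j)$. Thus \eqref{b1} gives (b) for $C_1$ large. The first part of (a) is the uniqueness of bounded solutions. The integral of $\Phi_q(\cdot,t)$ is then constant in $t$, and it tends to zero by (b). This proves (a).

Now let $t\le2$ and $|v|\le N$, so that $|q(v)|\le N^k\delta\le1$. Since $N$ is odd, $\Psi_0(v,0,t)=0$ and $\partial_z\Psi_0(v,0,t)=w(v,t)$. By construction,
\[
\sum_{i=0}^j\frac{q(v)^i}{i!}\,\partial_z^i\Psi_{j-i}(v,0,t)=0\qquad(0\le j<k).
\]
Expand $\Psi_j(v,\cdot,t)$ at $0$ up to degree $k-j-1$, evaluate at $q(v)$, and sum over $j$. The polynomial terms cancel, and \eqref{b2} bounds the remainders:
\[
|\Phi_q(v,q(v),t)|\le N^C\delta^kw(v,t).
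\]
For $|z|\le1$, \eqref{b2} also gives $|\partial_z\Phi_q(v,z,t)-w(v,t)|\le N^C(|z|+\delta)\,w(v,t)$. For $C_1$ large, we obtain $|\Phi_q(v,q(v),t)|\le\lambda\delta^kw/4$, and $\partial_z\Phi_q\ge w/2$ whenever $|z-q(v)|\le1/\lambda$. Integrating from $q(v)$ to $z$ proves (c). \qed

\subsection{Proof of Theorem~\ref{th:up}}\label{app:up}

\subsubsection*{Preliminary results}

Let $W_a'$ be the cube with the same center as $W_a$ and twice its side. If $\varepsilon$ is small enough, then for any function $g$ with $\|g\|_{C^\beta}\le C$ and any points $u_a\in W'_a$,
\begin{equation}\label{interp}
\sup_{|u|_\infty\le kh}|g(u)|\le C\big(h^\beta+\max_a|g(u_a)|\big).
\end{equation}
To see this, replace $g$ by its Taylor polynomial of degree $k-1$ and rescale to $h=1$. The maximum over $\{0,\dots,k-1\}^d$ is a norm on these polynomials. Moving the nodes by $2\varepsilon$ changes it by at most $C\varepsilon$ times this norm. We fix such an $\varepsilon\le1/(8d)$.

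Next, for all $x\in\R^D$ and $r\le1$,
\begin{equation}\label{ballmass}
P(\Ball(x,r))\le Cr^dB(r).
\end{equation}
Indeed, given $\sigma\le r$, the ball has probability at most $Cr^d$ by (A2). Given $\sigma\in(r,\infty)$, (A2) bounds the density of $Y_1$ by $C\sigma^{-D}\min(1,\sigma)^d$. The clutter has a bounded density.

For a test function $\varphi=\varphi^\pm$ as in \eqref{phi}, write
\[
\varphi_\sigma(x)=\E[\varphi(Y_1)\mid X_1=x,\sigma_1=\sigma],\qquad\zeta(x)=\eta\pm(z_j-p_j(u)).
\]

\begin{Lemma}\label{lem:test}
We have $|\varphi|\le\lambda$, and:
\begin{itemize}
\item[(i)] $|\varphi_\sigma(x)|\le n^{-3}$ if $\sigma\ge r$ or $\dist(x,\Gamma_a)\ge2Nr$.
\item[(ii)] Suppose that $\sigma<r$, $|z-p(u)|+\eta\le r/\lambda$ and $|\zeta(x)|\ge\eta/2$. Then $|\varphi_\sigma(x)-\omega\zeta(x)/r|\le n^{-3}$ for some $\omega\ge0$. If moreover $u\in W_a$ and $\sigma\le r/\sqrt N$, then $\omega\ge1/C$.
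\end{itemize}
\end{Lemma}

\begin{proof}
Summing Lemma~\ref{lem:packet}(b) over the lattice gives $|\varphi|\le C\sqrt\lambda\le\lambda$. For $\sigma<\infty$, $\varphi_\sigma$ is obtained by replacing the time $1$ in \eqref{phi} by $t=1+\sigma^2/r^2$. By \eqref{trial} there are at most $C(h/r)^d\le Cn^{\beta-1}$ terms. A term is at most $n^{-\beta-4}$ in absolute value if $t\ge2$, or if its argument has norm at least $N$. This gives (i) for finite $\sigma$. For $\sigma=\infty$, use $\int\varphi=0$ and the bound (b) outside $[-2,2]^D$.

For (ii), the terms with $|v|>N$ contribute at most $n^{-3}$. The polynomials $q$ have coefficients bounded by $\delta=Ch$, and $\lambda\delta^kr\le C\lambda h^{k+1}\le\eta/2$. In every term, the last coordinate minus $q(v)$ equals $\pm\zeta(x)/r$. So Lemma~\ref{lem:packet}(c) applies to all the remaining terms. If $u\in W_a$, one of them has $|v|\le C$, and then $w(v,t)\ge1/C$ for $t\le1+1/N$.
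\end{proof}

Apply Bernstein's inequality \eqref{bern} to all the $\varphi$ and $\varphi^2$, with deviation parameter $CN$. Since $P\varphi^4\le\lambda^2P\varphi^2$, the bound for $\varphi^2$ gives $|\sqrt{P_n\varphi^2}-\sqrt{P\varphi^2}|\le C\lambda\sqrt{N/n}$. Hence, with probability at least $1-n^{-\beta}$, all test functions satisfy
\begin{equation}\label{event}
|P_n\varphi-P\varphi|\le\tfrac12t_n(\varphi),\qquad t_n(\varphi)\le N^C\big(\sqrt{P\varphi^2/n}+1/n\big).
\end{equation}
We work on this event.

\subsubsection*{Every accepted ball meets $M$}

In an accepted trial, \eqref{event} gives $P\varphi\ge1/n$ for every test function. By Lemma~\ref{lem:test}(i) with $r=s$, for each $a$ there is a point $x_a\in M$ within $2Ns$ of $\Gamma_a$. Its $u$-coordinate lies in $W_a'$, and its $z$-coordinate has norm at most $Ch^2+2Ns\le h/N$.

Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. The $u$-components of the vectors $(x_{e_i}-x_0)/h$ form a well conditioned basis, because $\varepsilon\le1/(8d)$. These vectors are within $2/N$ of the plane $\{z=0\}$, and within $Ch$ of $T_{x_0}M$ by (A1). The two planes therefore make an angle $O(1/N)$. By (A1) and the implicit function theorem, $M$ coincides in $\Ball(y,1/C)$ with a graph $z=\psi(u)$, where $\|\psi\|_{C^\beta}\le C$.

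Applying \eqref{interp} to $\psi-p$ at the points $x_a$ gives
\[
|\psi(u)-p(u)|+\eta\le CNs\le\bar s/\lambda\qquad\text{for }|u|_\infty\le kh.
\]
Now take $r=\bar s$ and fix $a$ and $j$. The points of $M$ within $2N\bar s$ of $\Gamma_a$ lie on the graph of $\psi$ over $W'_a$. If $\psi_j-p_j\le-2\eta$ on $W'_a$, Lemma~\ref{lem:test} gives $\varphi^+_\sigma(x)\le n^{-3}$ for all $x\in M$ and all $\sigma$. This contradicts $P\varphi^+\ge1/n$. In the same way, $\varphi^-$ excludes that $\psi_j-p_j\ge2\eta$ on $W'_a$. By continuity, $|\psi_j-p_j|<2\eta$ at some point of $W_a'$.

A second application of \eqref{interp}, to each coordinate, gives $|\psi(0)|\le C\eta$. Thus $d_M(y)\le C_2h^\beta$ for a suitable constant $C_2\ge C_0$. Every accepted ball meets $M$, and so $\hat d_n\ge d_M$.

\subsubsection*{Small balls are accepted near every point of $M$}

We always have $\hat d_n-d_M\le2$ and $\dhaus(\hat M_n,M)\le2$. Taking the exponent of $\ell$ large enough, we may therefore assume that there is a pair $(h_0,s_0)$, admissible for $n/\ell$, with $h_0^\beta\le2R_G(n/\ell)$ and $2\lambda N^5h_0\le\lambda^{-3}$. Put $S=h_0^{d+\beta}F(s_0)/s_0$. By \eqref{adm},
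\begin{equation}\label{S}
S^2\ge\ell\,h_0^dB(s_0)/n,\qquad\text{and hence}\qquad S\ge\ell/n,
\end{equation}
because $S\le h_0^dB(s_0)$.

Let $h$ be the smallest power of two which is at least $\lambda N^5h_0$. Let $s$ be the smallest power of two which is at least $\max(\sqrt Ns_0,2\lambda\eta)$. Since $s_0\le h_0$, $\beta\ge2$ and $\lambda\ge N^5$, the conditions \eqref{trial} hold. Since $h_0^\beta\le s_0$, we also have $\bar s\le N^Cs_0$.

Fix $x\in M$. Take the center $x$, a frame adapted to $T_xM$ and the Taylor polynomial of $\psi_x$, and round them to the nets. As $n^{-\beta}\le h^\beta$, we can fix $C_0$ so that $|y-x|\le\eta$ and all points of $M\cap\Ball(y,2kdh)$ satisfy $|z-p(u)|\le\eta/2$.

Let $\varphi$ be a test function of this trial. At these points $\zeta\ge\eta/2$ and $|z-p(u)|+\eta\le r/\lambda$. By (A2), those with $u\in W_a$ have mass at least $h^d/C$. Lemma~\ref{lem:test} gives
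\[
P\varphi\ge\frac{\eta}{Cr}\,h^dF(s_0)-n^{-3}\ge N^{-C}S-n^{-3}.
\]
The $2Nr$-neighborhood of $\Gamma_a$ is covered by $C(h/Nr)^d$ balls of radius $CNr$. By \eqref{ballmass} and the monotonicity of $B(s)/s^\kappa$,
\[
P\varphi^2\le N^Ch_0^dB(s_0)+n^{-6}.
\]
Then \eqref{event} and \eqref{S} give $t_n(\varphi)\le N^CS/\sqrt\ell$. These constants do not depend on the exponent of $\ell$. When this exponent is large enough, $P\varphi\ge2t_n(\varphi)$ and the trial is accepted.

\subsubsection*{End of the proof}

Let $\varrho_*=C_2h^\beta\le N^CR_G(n/\ell)$. Every point of $M$ lies in an accepted ball of radius $\varrho_*$, so $\hat d_n\le d_M+2\varrho_*$.

An accepted ball of radius at least $2\varrho_*$ meets $M$, hence meets one of these balls, hence is redundant. All points of $\hat M_n$ are therefore within $2\varrho_*$ of $M$. Conversely, start from an accepted ball of radius $\varrho_*$, and pass to a smaller ball as long as the current one is redundant. The center moves by at most $3\varrho_*(1+\frac12+\cdots)=6\varrho_*$. Thus $\dhaus(\hat M_n,M)\le7\varrho_*$. \qed

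\subsection{Proof of Theorem~\ref{th:low}}

Put
\[
H=\tfrac12R_G(n\ell)^{1/\beta},\qquad s_0=H^\beta,\qquad h=H/N^{C_3}.
\]
The constant $C_3\ge1$ and the exponent of $\ell$ are chosen at the end, and the constants $C$ do not depend on them. We have $n^{-C}\le h\le H\le1/2$ and $2h^\beta\le s_0/N$. By the definition of $R_G$,
\begin{equation}\label{inadm}
n\ell\,t^{d+2\beta}F(s)^2<s^2B(s)\qquad\text{whenever }0<t^\beta\le s\le t\le H.
\end{equation}

\subsubsection*{A manifold which is random at all scales}

Let $M_0$ be the sphere of radius $1/2$ centered at $0$ in $\R^{d+1}\times\{0\}$, and let $du$ be its uniform probability. Let $E(u)$ be the $D\times\kappa$ matrix with columns $2u,e_{d+2},\dots,e_D$, which form an orthonormal normal frame. For $f:M_0\to\R^\kappa$, let $\mu_f$ be the image of $du$ under $X_f(u)=u+E(u)f(u)$, and let $M_f$ be its support.

Let $\chi:\R^D\to[0,1]$ be smooth, equal to $1$ on $\Ball(0,1/2)$ and to $0$ outside $\Ball(0,1)$. Let $x_1,\dots,x_K$ be a maximal $2h$-separated subset of $M_0$, so that $K\ge h^{-d}/C$. For $l\ge1$, let $h_l=2^{-l}h$ and let $(x_{l,i})_i$ be a maximal $h_l/2$-separated subset. Set
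\[
f(u)=c_0h^\beta\sum_{i\le K}\tau_i\,\chi\Big(\frac{u-x_i}h\Big)e_1+c_0^2\sum_{l\ge1}\frac{h_l^\beta}{l^2}\sum_i\xi_{l,i}\,\chi\Big(\frac{u-x_{l,i}}{h_l}\Big).
\]
The $\tau_i$ are uniform signs, the $\xi_{l,i}$ are uniform on $[-1,1]^\kappa$, and all are independent.

The bumps of each level have bounded overlap. So, for a small constant $c_0$, we always have $\mu_f\in\mathcal P$ and $|f|\le h^\beta$, and the second part of $f$ is bounded by $c_0h^\beta/2$. If $f$ and $f'$ differ in the sign $\tau_i$, comparing radial coordinates near $x_i$ gives
\[
\|d_{M_f}-d_{M_{f'}}\|_\infty=\dhaus(M_f,M_{f'})\ge c_0h^\beta.
\]
An estimator with error less than $c_0h^\beta/2$ thus determines $\tau=(\tau_i)$.

Replace the sample by one of Poisson size with mean $2n$, which contains $n$ points with probability $1-o(1)$. Given $f$, it is a Poisson process $\mathbf Y$. By Fano's inequality, it suffices to bound the mutual information:
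\begin{equation}\label{goal}
I(\tau;\mathbf Y)=o(h^{-d}).
\end{equation}
We may also change the law of $\mathbf Y$ by $o(1)$ in total variation. All the terms $o(\cdot)$ are uniform in $G$.

Call a point \emph{precise} if $\sigma\le s_0/N$. Let $\nu_f$ be the intensity of the other points, including the clutter. Using (A2) at radius $\min(\sigma,1)$ for each $\sigma>s$, we get
\begin{equation}\label{floor}
\nu_f(y)\ge n\rho(s)/C\qquad\text{if }s_0\le s\le H\text{ and }\dist(y,M_0)\le2s.
\end{equation}
We will choose a function $\nu_-\ge0$, independent of $f$, with $\nu_-\le\nu_f/2$ for all $f$. Then $\mathbf Y$ is the union of two processes which are independent given $f$. The first one, $\mathbf Y'$, has intensity $\nu_f-\nu_-$. The second one, $\mathbf Y''$, consists of the precise points and of a Poisson process with intensity $\nu_-$. Consequently
\begin{equation}\label{split}
I(\tau;\mathbf Y)\le I(f;\mathbf Y')+I(\tau;\mathbf Y'').
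\end{equation}

\subsubsection*{Information carried by the noisy points}

We show that, for any such $\nu_-$,
\begin{equation}\label{wide}
I(f;\mathbf Y')\le N^CH^{-d}.
\end{equation}
Consider the scales $s=2^js_0/N\le H/N$ with $j\ge1$. There are at most $CN$ of them, and the largest one, $s_+$, exceeds $H/2N$.

\paragraph{$\bullet$ Noise levels above $s_+$.}
Partition $M_0$ into at most $Cs_+^{-d}$ cells of diameter at most $s_+/2$. Fix a point $u_0$ in each cell. For $u$ uniform in the cell, $(X_f(u)-u_0)/s_+$ lies in the unit ball. Let $\Sigma(f)$ be the list, over all cells, of its moments of order at most $N$, rounded to precision $n^{-3}$. The entropy of $\Sigma(f)$ is at most $N^CH^{-d}$.

Suppose $\Sigma(f)=\Sigma(f')$. By \eqref{moment}, after convolution with Gaussian noise of level $s_+$, the two laws attached to a cell are at squared $L^1$ distance at most
\[
e^Dn^{-6}+4\sum_{j>N}D^j/j!\le Cn^{-6}.
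\]
Further convolution reduces this distance, and the clutter does not depend on $f$. The contribution of $\{\sigma>s_+\}$ to $\nu_f-\nu_{f'}$ therefore has $L^1$ norm at most $1$.

\paragraph{$\bullet$ Noise levels in $(s/2,s]$.}
Let $\Delta_s$ be their contribution to $\nu_f-\nu_{f'}$, and let $J_s=\int\Delta_s^2/(\nu_f+\nu_{f'})$. Put $\vartheta=s_0/(Ns)\le1$, so that $|X_f-X_{f'}|\le\vartheta s$. Inequality \eqref{inadm} for the pair $(H,Ns)$ gives
\[
n\vartheta^2F(Ns)^2\le H^{-d}B(Ns).
\]
Suppose first that $B(Ns)\le2F(Ns)$. We have $(a-a')^2/(a+a')\le2(\sqrt a-\sqrt{a'})^2$. By the convexity of the squared Hellinger distance and its value for a Gaussian shift,
\[
J_s\le CnF(s)\vartheta^2\le CH^{-d}.
\]
Otherwise, $B(Ns)\le2(Ns)^\kappa\rho(Ns)$. Bounding the gradient of the Gaussian density gives $\|\Delta_s\|_1\le CnF(s)\vartheta$ and $\|\Delta_s\|_\infty\le CnF(s)\vartheta s^{-\kappa}$. The integral of $|\Delta_s|$ outside the $Ns$-neighborhood of $M_0$ is at most $1$. Inside it we use \eqref{floor}, and obtain
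\[
J_s\le1+\frac{CnF(s)^2\vartheta^2}{s^\kappa\rho(Ns)}\le N^CH^{-d}.
\]

\medskip
Combining all scales by the Cauchy--Schwarz inequality, we find that $\Sigma(f)=\Sigma(f')$ implies
\[
\int\big(\sqrt{\nu_f-\nu_-}-\sqrt{\nu_{f'}-\nu_-}\big)^2\le2\int\frac{(\nu_f-\nu_{f'})^2}{\nu_f+\nu_{f'}}\le N^CH^{-d}.
\]
All the noise levels involved exceed $|f|$. Replacing each Gaussian density by its supremum over shifts of length at most $\sigma$ therefore gives a common upper bound on the $\nu_f$, with integral at most $Cn$. Apply Lemma~\ref{lem:info} conditionally on $\Sigma(f)$ and add the entropy of $\Sigma(f)$. This proves \eqref{wide}.

\subsubsection*{Information carried by the precise points}

Let $\mathcal S$ be the set of scales $s=2^{-j}s_0$, $j\ge0$, such that $n\ell s^{d/\beta}F(s)\ge N^2$.

If $\mathcal S$ is empty, take $\nu_-=0$. Given its position on $M_0$, its noise and the $\xi_{l,i}$, a precise point depends on at most one sign. Hence $I(\tau;\mathbf Y'')\le2nF(s_0)\le2N^2H^{-d}$.

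From now on, $\mathcal S$ is not empty. It consists of all the dyadic scales between $s_0$ and some $s_*\ge n^{-C}$, so $|\mathcal S|\le CN$. We will prove that
\begin{equation}\label{narrow}
I(\tau;\mathbf Y'')\le N^Ch^{-d}/\ell.
\end{equation}

\paragraph{$\bullet$ The noisy points dominate the background.}
Write $\rho=\rho(s_0)$. Taking $t=s^{1/\beta}$ in \eqref{inadm} gives $n\ell s^{d/\beta}F(s)^2\le B(s)$ for all $s\le s_0$. Thus $F(s)\le B(s)/N^2$ for $s\in\mathcal S$, and
\[
B(s_*)-s_*^\kappa\rho\le\sum_{s\in\mathcal S}\Big(\frac{2s_*}s\Big)^\kappa F(s)\le\frac{2^\kappa|\mathcal S|}{N^2}B(s_*)\le\frac12B(s_*).
\]
It follows that $B(s)\le2s^\kappa\rho$ on $[s_*,s_0]$. Therefore
\begin{equation}\label{snr}
\frac{nF(s)^2}\rho\le\frac{2s^{\kappa-d/\beta}}\ell\quad(s_*\le s\le s_0),\qquad\frac{F(s_*)}\rho\le\frac{2s_*^\kappa}{N^2}.
\end{equation}

\paragraph{$\bullet$ A more informative experiment.}
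A precise point has class $s\in\mathcal S$ if $s/2<\sigma\le s$, and class $s=0$ if $\sigma\le s_*/2$. Let $m_s$ be the expected number of points of class $s$. Classes with $m_s=0$ are ignored.

For a point of class $s$ drawn at $u\in M_0$, write $\sigma Z=\frac s4E(u)V+W$. Here $V$ is standard Gaussian in $\R^\kappa$, and $W$ is an independent centered Gaussian vector whose covariance lies between $\frac34\sigma^2\mathrm{Id}$ and $\sigma^2\mathrm{Id}$. We condition these vectors on $|V|\le N$ and $|W|\le N\sigma$. This changes the law of $\mathbf Y$ by $o(1)$.

Let $\mathbf S$ be the process of the triples $(s,u,z)$, where $z=f(u)+\frac s4V$. Note that $|z|\le s_0$. Let $\mathbf C$ be an independent Poisson process which has, in each class, the intensity $b\,du\,dz$ on $M_0\times\{|z|\le s_0\}$, with $b=c_1n\rho/N$.

Send each triple to $u+E(u)z+W$, where $\sigma$ is drawn from $G$ conditioned on the class. This random map does not depend on $f$, and it transforms $\mathbf S$ into the precise points. It transforms $\mathbf C$ into a Poisson process, whose intensity we take as $\nu_-$. Given $(u,\sigma)$, the law of $W$ is at most $C$ times the law of $\sigma Z$. Hence $\nu_-\le CNb$, and $\nu_-$ vanishes outside the $2s_0$-neighborhood of $M_0$. By \eqref{floor}, $\nu_-\le\nu_f/2$ if the constant $c_1$ is small. By data processing,
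\[
I(\tau;\mathbf Y'')\le\max_\tau\KL_\tau,\qquad\text{where }\KL_\tau=\KL\big(\operatorname{law}(\mathbf S\cup\mathbf C\mid\tau)\,\big\|\operatorname{law}(\mathbf C)\big).
\]

\paragraph{$\bullet$ The likelihood ratio.}
Fix $\tau$. Let $T=\{(s_i,u_i,z_i)\}$ be a finite set with distinct $u_i$. Let $\pi(T)$ be the joint density at $(z_i)_i$ of the vectors $f(u_i)+\frac{s_i}4V_i$, with $\pi(\emptyset)=1$. Order $T$ in any way, and let $t_i$ be the minimum of $h$ and of the distances from $u_i$ to the preceding points. We claim that this density exists and that
\begin{equation}\label{lnd}
\pi(T)\le\prod_ig_{s_i}(t_i),\qquad\text{where }g_s(t)=C\max\Big(s,\ \frac{t^\beta}{\log^2(e/t)}\Big)^{-\kappa}.
\end{equation}
Indeed, let $l\ge1$ be the smallest level with $2h_l\le t_i$. Some bump of level $l$ equals $1$ at $u_i$, and this bump vanishes at all preceding points. Its variable $\xi$ enters $f(u_i)$ with a coefficient at least $t_i^\beta/(C\log^2(e/t_i))$. Choose for the index $i$ either this variable or $V_i$, whichever has the larger coefficient. The chosen variables are distinct and independent, and they have bounded densities. Given all other variables, they are mapped to $(z_i)_i$ by a triangular affine map. This proves \eqref{lnd}.

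Put $m=\sum_sm_s$. By Mecke's formula \eqref{mecke}, the likelihood ratio in $\KL_\tau$ is
\[
L(\mathbf y)=e^{-m}\sum_{T\subset\mathbf y}\pi(T)\prod_{i\in T}\frac{m_{s_i}}b .
\]
We average $L(\mathbf S\cup\mathbf C)$ over $\mathbf C$ by the same formula. Integrating out the $z$-coordinates of the points taken from $\mathbf C$ leaves a marginal of $\pi$, and the sum over their number gives a factor $e^m$. Jensen's inequality yields
\begin{equation}\label{KL}
\KL_\tau=\E\log L(\mathbf S\cup\mathbf C)\le\E\log\sum_{T\subset\mathbf S}\pi(T)\prod_{i\in T}\frac{m_{s_i}}b .
\end{equation}
After \eqref{lnd} is inserted, the right side depends only on the Poisson process of the pairs $(s_i,u_i)$.

\paragraph{$\bullet$ Summing over subsets.}
Let $\mathcal K\ge0$ be non increasing on $(0,h]$, with $\int_0^h\mathcal K(t)t^{d-1}dt\le\theta/C$ for some $\theta\le1/2$. If a point $u$ is preceded by $j$ points and $t(u)$ is its truncated distance to them, then $\int\mathcal K(t(u))\,du\le\theta(h^{-d}+j)$. Starting from $j$ fixed points and integrating the last point first, we get
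\begin{equation}\label{series}
\sum_{r\ge0}\frac1{r!}\int\prod_{i=1}^r\mathcal K(t_i)\,du_1\cdots du_r\le\sum_{r\ge0}\frac{\theta^r}{r!}\prod_{i=0}^{r-1}(h^{-d}+j+i)=(1-\theta)^{-h^{-d}-j}.
\end{equation}
Let $\gamma=1$ if $d>\beta\kappa$, and $\gamma=(1-1/N)\,d/(\beta\kappa)$ otherwise. We use the two kernels
\[
\mathcal K_1(t)=\sum_{s\in\mathcal S}\frac{m_s^2}b\,g_s(t),\qquad\mathcal K_0(t)=m_0\Big(\frac{2m_0}b\,g_0(t)\Big)^\gamma.
\]
We check below that both satisfy the integral condition with $\theta=N^C/\ell$.

Let $\mathbf S_0$ be the points of class $0$. In each $T$, place these points first. For $T_0\subset\mathbf S_0$, let $\Pi(T_0)$ be the minimum, over the orderings of $T_0$, of $\prod_i2m_0g_0(t_i)/b$. In \eqref{KL}, move the expectation over the other classes inside the logarithm. By \eqref{mecke}, \eqref{series} for $\mathcal K_1$, and $(1-\theta)^{-1}\le2$,
\[
\KL_\tau\le2\theta h^{-d}+\E\log\sum_{T_0\subset\mathbf S_0}\Pi(T_0).
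\]
When $d\le\beta\kappa$, close pairs make the mean of this sum infinite, which is why we use a fractional moment. By Jensen's inequality, the subadditivity of $x\mapsto x^\gamma$, and \eqref{series} for $\mathcal K_0$,
\[
\E\log\sum_{T_0}\Pi(T_0)\le\frac1\gamma\log\E\sum_{T_0}\Pi(T_0)^\gamma\le\frac{2\theta}\gamma\,h^{-d}.
\]
Since $\gamma\ge1/C$, this gives \eqref{narrow}.

\paragraph{$\bullet$ Checking the integral conditions.}
Let $s\in\mathcal S$, $t\le h$ and $s'=\max(s,t^\beta)\in[s_*,s_0]$. Since $s_*\ge n^{-C}$, we have $g_s(t)\le N^C(s')^{-\kappa}$. By \eqref{snr},
\[
m_s^2/b\le CNnF(s')^2/\rho\le CN(s')^{\kappa-d/\beta}/\ell.
\]
Hence $\mathcal K_1(t)\le N^C\ell^{-1}\max(s_*^{1/\beta},t)^{-d}$, and $\int_0^h\mathcal K_1(t)t^{d-1}dt\le N^C/\ell$.

If $d>\beta\kappa$, then \eqref{snr} at $s_0$ gives $m_0^2/b\le CNH^{\beta\kappa-d}/\ell$. Therefore
\[
\int_0^h\mathcal K_0(t)t^{d-1}dt\le\frac{CNH^{\beta\kappa-d}}\ell\int_0^Ht^{d-\beta\kappa-1}\log^{2\kappa}(e/t)\,dt\le\frac{N^C}\ell .
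\]
If $d\le\beta\kappa$, we use that $s_*/2\notin\mathcal S$, which gives $m_0\le CN^2s_*^{-d/\beta}/\ell$. Also $m_0/b\le Cs_*^\kappa$ by \eqref{snr}. Therefore
\[
\int_0^h\mathcal K_0(t)t^{d-1}dt\le\frac{CN^2}\ell\,s_*^{-d/(\beta N)}\int_0^1t^{d/N-1}\log^{2\kappa}(e/t)\,dt\le\frac{N^C}\ell,
\]
because $s_*^{-1/N}\le C$.

\subsubsection*{End of the proof}

In all cases, \eqref{split}, \eqref{wide} and \eqref{narrow} give
\[
I(\tau;\mathbf Y)\le N^C\big(N^{-dC_3}+\ell^{-1}\big)h^{-d}.
\]
Taking $C_3$ and the exponent of $\ell$ large gives \eqref{goal}. Under our prior, every estimator then has an error of at least $c_0h^\beta/2$ with probability $1-o(1)$. Finally $c_0h^\beta/2\ge R_G(n\ell)/\ell$ when the exponent of $\ell$ exceeds $\beta C_3$. \qed

\section{Background inequalities}

\subsection{Deviations and Hermite functions}

Bernstein's inequality \cite{Massart} states that if $|\varphi|\le\lambda$, then with probability at least $1-2e^{-x}$,
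\begin{equation}\label{bern}
|P_n\varphi-P\varphi|\le\sqrt{2xP\varphi^2/n}+\lambda x/n.
\end{equation}
Cram\'er's inequality for Hermite polynomials \cite[22.14.17]{AbSt} gives, for all $j\ge0$ and $t>0$,
\begin{equation}\label{cramer}
\big|\partial_z^je^{-z^2/2t}\big|\le2\sqrt{j!}\;t^{-j/2}e^{-z^2/4t}.
\end{equation}
Let $\phi$ be the standard Gaussian density on $\R^D$, and let $Q,Q'$ be compactly supported probabilities. Expanding $\phi(y-x)/\phi(y)$ in Hermite polynomials and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{moment}
\|(Q-Q')*\phi\|_1^2\le\sum_{\alpha\in\mathbb N^D}\frac1{\alpha!}\Big(\int x^\alpha\,d(Q-Q')\Big)^2.
\end{equation}

\subsection{Poisson processes and Fano's inequality}

For a Poisson process $\mathbf C$ with finite diffuse intensity measure $\nu$, and for $\Psi\ge0$, Mecke's formula \cite[Chapter 4]{LP} reads
\begin{equation}\label{mecke}
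\E\sum_{T\subset\mathbf C,\ |T|=r}\Psi(T,\mathbf C)=\frac1{r!}\int\E\Psi(T,\mathbf C\cup T)\,\nu^{\otimes r}(dT).
\end{equation}
The Kullback--Leibler divergence between Poisson processes with intensities $\nu$ and $\bar\nu$ is $\int(\nu\log(\nu/\bar\nu)-\nu+\bar\nu)$. Fano's inequality states that if $\tau$ is uniform on $2^K$ values, any estimator of $\tau$ based on $\mathbf Y$ is wrong with probability at least $1-(I(\tau;\mathbf Y)+\log2)/(K\log2)$.

\begin{Lemma}\label{lem:info}
Given a random $f$, let $\mathbf Y$ be a Poisson process with intensity $\nu_f\le\nu^*$, where $\nu^*$ is deterministic and $\int\nu^*\le Cn$. If $f'$ is an independent copy of $f$, then
\[
I(f;\mathbf Y)\le C+C\log n\ \E\int\big(\sqrt{\nu_f}-\sqrt{\nu_{f'}}\big)^2.
\]
\end{Lemma}

\begin{proof}
Let $\bar\nu=\E\nu_f$. The mutual information is at most the mean divergence to any fixed law, so $I(f;\mathbf Y)\le\int\E[\nu_f\log(\nu_f/\bar\nu)]$. Where $\bar\nu<\nu^*/n^2$, the integrand is at most $\bar\nu\log(\nu^*/\bar\nu)\le\nu^*/n$. Elsewhere $\nu_f/\bar\nu\le n^2$, and we use
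\[
x\log x-x+1\le C\log n\,(\sqrt x-1)^2\qquad(0\le x\le n^2).
\]
Finally, $\E(\sqrt{\nu_f}-\sqrt{\bar\nu})^2\le2\operatorname{Var}\sqrt{\nu_f}=\E(\sqrt{\nu_f}-\sqrt{\nu_{f'}})^2$.
\end{proof}

\end{document}
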